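\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of the Cabling Conjecture for thin knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DeYeso used immersed curves to show that a thin, hyperbolic knot of genus $g$ with a reducible surgery is an L-space knot, and that the slope is $2g-1$ up to mirroring. We give a short proof of this theorem from the mapping cone formula. The proof studies the kernel of $U$ on $\HF^+$, graded relative to the $d$-invariant, and uses thinness only through the gradings of the generators of the knot Floer complex. It also recovers the theorem of Bodish and DeYeso that thin knots satisfy the Cabling Conjecture.
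\end{abstract}

\maketitle

\section{Introduction}

Write $S^3_r(K)$ for the result of Dehn surgery of slope $r$ on a non-trivial knot $K\subset S^3$. The slope is \emph{reducing} if this manifold contains a sphere that bounds no ball. Every cable knot has a reducing slope, namely the slope of its cabling annulus, and no other examples are expected. Here torus knots count as cables.

\begin{conjecture}[Cabling Conjecture, Gonz\'alez-Acu\~na and Short \cite{GS86}]
Every reducing slope of a non-trivial knot in $S^3$ is the slope of a cabling annulus.
\end{conjecture}

Moser \cite{Mos71} and Scharlemann \cite{Sch90} settled the cases of torus and satellite knots, so what remains is to show that hyperbolic knots have no reducing slopes. For alternating knots this is due to Menasco and Thistlethwaite \cite{MT92}.

A knot is \emph{thin} if the difference $A-M$ of the Alexander and Maslov gradings is constant on $\HFK(K)$. Alternating and quasi-alternating knots are thin \cite{OS03b,MO08}. An \emph{L-space} is a rational homology sphere with vanishing reduced Floer homology, and an \emph{L-space knot} is a knot with a positive L-space surgery. Our purpose is to give a simpler proof of the following result.

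\begin{theorem}[DeYeso \cite{DeY25}]\label{thm:main}
Let $K$ be a thin, hyperbolic knot with reducing slope $r$, mirrored if necessary so that $r\geq 0$. Then $K$ is an L-space knot and $r=2g(K)-1$.
\end{theorem}

Bodish and DeYeso later excluded the remaining case by combining Theorem \ref{thm:main} with thickness bounds for L-space knots. Our proof shows along the way that the surgery would be the sum of a lens space and an integer homology sphere, so we obtain their result without those bounds.

\begin{corollary}[Bodish and DeYeso \cite{BD25}]\label{cor:cabling}
The Cabling Conjecture holds for every thin knot.
\end{corollary}

The starting point is the observation of Hom, Lidman, and Zufelt \cite{HLZ15} that a lens space summand makes Floer homology periodic in the spin$^c$ structure. DeYeso contradicts periodicity by computing gradings in $\widehat{\HF}$ with bordered invariants and immersed curves, starting from the classification of thin knot complexes. His comparisons divide into many cases, according to the sign and size of $\tau(K)$, the size of $r$, and the relative position of two spin$^c$ structures.

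We look instead at the kernel of $U$ on $\HF^+$ and measure its gradings from the $d$-invariant. Two exact sequences give an upper bound for these gradings, by one formula that holds for every $\tau(K)$ and every slope in question. The monotonicity of this bound proves the theorem when $\tau(K)<g(K)-2$. In the remaining range, one identity among four $d$-invariants shows that the period is $1$, and it is then enough to tell two spin$^c$ structures apart. Neither bordered Floer homology nor the classification of thin complexes is needed.

Several ideas are borrowed. From \cite{DeY25} we take the plan of singling out the spin$^c$ structure $[g(K)-1]$, the parity argument against an $\mathbb{RP}^3$ summand, the comparison of even and odd spin$^c$ structures at large slopes, and the use of $d$-invariants at the slopes $3$ and $2g(K)-2$. Identities among $d$-invariants related to ours appear in \cite{BD25}, which is also where we learned to finish the L-space case with a bound from \cite{GS86}. Lemma \ref{lem:levels} adapts Ozsv\'ath and Szab\'o's computation for alternating knots \cite[Theorem 1.4]{OS03b}. No statement from \cite{DeY25} or \cite{BD25} is used in the proofs.

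\section*{Organization}

Floer homology has coefficients in $\F=\F_2$ throughout. Section \ref{sec:background} states the standard results that we use. Section \ref{sec:gradings} proves the grading bound and its monotonicity. Section \ref{sec:initial} rules out $\tau(K)<g(K)-2$. Section \ref{sec:remaining} treats the other values of $\tau(K)$ and then proves Theorem \ref{thm:main} and Corollary \ref{cor:cabling}.

\section{Background Material}\label{sec:background}

\subsection{$\HF^+$ for reducible surgeries}

The topological input is the following.

\begin{theorem}\label{thm:classical}
Suppose that $r$ is a reducing slope for a hyperbolic knot of genus $g$. Then $r$ is a non-zero integer \cite{Gab87,GL87}, the surgery has a lens space summand other than $S^3$ \cite{GL89}, and $|r|\leq 2g-1$ \cite{MS03}.
\end{theorem}

Accordingly, until Subsection \ref{sec:proof} we fix a thin knot $K$ of genus $g$ and an integer $r$ such that
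\begin{equation}\label{eq:setup}
Y:=S^3_r(K)\cong L\,\#\,Z,\qquad 2\leq r\leq 2g-1,
\end{equation}
where $L$ is a lens space with $p:=|H_1(L)|\geq 2$. Put $k=|H_1(Z)|$. Since $H_1(Y)\cong\Z/r\Z$ is cyclic, $r=pk$ and $\gcd(p,k)=1$. Note also that $g\geq 2$.

We use the affine identification of $\mathrm{Spin}^c(Y)$ with $\Z/r\Z$ from \cite{OS08}, and write $[s]$ for the class of $s\in\Z$. The module $\HF^+(Y,[s])$ is the direct sum of a \emph{tower} $\F[U,U^{-1}]/U\F[U]$ and a finite-dimensional reduced part. The tower is the image of all large powers of $U$. Its lowest non-zero element, or \emph{bottom}, has grading $d(s):=d(Y,[s])$. The \emph{height} of a homogeneous element of $\HF^+(Y,[s])$ is its grading minus $d(s)$.

\begin{lemma}[{compare \cite[Lemma 2.6]{HLZ15}}]\label{lem:periodicity}
For every $s$ there is a height-preserving isomorphism of $\F[U]$-modules $\HF^+(Y,[s])\cong\HF^+(Y,[s+k])$. Moreover,
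\begin{equation}\label{eq:square}
d(s+p+k)-d(s+p)-d(s+k)+d(s)=0.
\end{equation}
\end{lemma}

\begin{proof}
Adding $k$ to $s$ does not change the restriction of $[s]$ to $Z$, and adding $p$ does not change its restriction to $L$. As $L$ is an L-space, the K\"unneth formula \cite[Section 6]{OS04c} identifies $\HF^+(Y,[s])$ with $\HF^+(Z,[s]|_Z)$ up to a grading shift. This gives the isomorphism, which preserves height because it carries tower to tower. Equation \eqref{eq:square} follows from the additivity $d(s)=d(L,[s]|_L)+d(Z,[s]|_Z)$ \cite[Theorem 4.3]{OS03a}.
\end{proof}

\subsection{$\HF^+$ via the mapping cone}

Let $C$ be a reduced model of $\mathit{CFK}^\infty(K)$ \cite{OS04b,Ras03}. It has a basis of elements $[x,i,j]$, where $x$ runs over a bigraded basis of $\HFK(K)$ and $j-i=A(x)$. The grading of $[x,i,j]$ is $M(x)+2i$, and $U$ lowers both $i$ and $j$ by one. By \cite{OS04a}, $\HFK(K)$ is non-zero in Alexander gradings $\pm g$ and vanishes outside $[-g,g]$.

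The homology $H_*(C)\cong\F[U,U^{-1}]$ lies in even gradings. It surjects onto $H_*(C\{i\geq0\})$ and $H_*(C\{j\geq t\})$, which are towers with bottoms in gradings $0$ and $2t$. For $t\in\Z$ put
\[
A_t=H_*(C\{i\geq 0\text{ or }j\geq t\}),\qquad B_t=H_*(C\{i\geq 0\}).
\]
The tower of $A_t$ is the image of $H_*(C)$, and its bottom has grading $-2V_t$ for a non-increasing sequence of integers $V_t$ \cite{NW15}. Projection induces $v_t\colon A_t\to B_t$. Projection to $C\{j\geq t\}$, followed by an isomorphism of degree $-2t$, induces $h_t\colon A_t\to B_{t+r}$. Both maps are surjective. Finally, let
\[
\sigma(t)=\frac{t^2}{r}-t+\frac{r-1}{4},
\]
so that $d(L(r,1),[s])=\sigma(s)$ for $0\leq s<r$ \cite[Proposition 4.8]{OS03a}.

\begin{proposition}[\cite{OS08,NW15}]\label{prop:cone}
Let
\[
D\colon\bigoplus_{|t|<g}A_t\longrightarrow\bigoplus_{r-g<t<g}B_t
\]
be the sum of those $v_t$ and $h_t$ whose targets appear. Then $\HF^+(Y,[s])$ is isomorphic, as a graded $\F[U]$-module, to the kernel of $D$ on the sum of the $A_t$ with $|t|<g$ and $t\equiv s\pmod r$, where the grading of $A_t$ is raised by $\sigma(t)$. Furthermore,
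\begin{equation}\label{eq:NW}
d(\pm s)=\sigma(s)-2V_s\qquad\text{for }0\leq s\leq r/2.
\end{equation}
\end{proposition}

This is the integer surgery formula in its usual truncated form \cite[Proposition 2.2]{HLZ15}. The homology of the cone is $\ker D$ because $D$ is triangular with the surjections $v_t$ on its diagonal. The grading shifts are characterized by being independent of $K$, giving $D$ degree $-1$, and being correct for the unknot \cite[Section 2.1]{NW15}. Shifting $A_t$ by $\sigma(t)$ and $B_t$ by $\sigma(t)-1$ achieves this, since $\sigma(t+r)=\sigma(t)+2t$. Equation \eqref{eq:NW} is \cite[Proposition 1.6]{NW15}.

Observe that $h_{g-1}$ and $v_{1-g}$ do not appear in $D$.

\section{Thin knots and grading differences}\label{sec:gradings}

Let $\tau$ be the constant value of $A-M$ on $\HFK(K)$. It equals $\tau(K)$, though we will not need this. The generator $[x,i,j]$ has grading $i+j-\tau$, which suggests the following normalization.

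\begin{definition}
In $A_t$, and in the complexes used to compute it, the \emph{level} of a homogeneous element is its grading plus $\tau+1-t$. Thus $[x,i,j]$ has level $i+j-t+1$. Let $\beta(t)$ be the level of the bottom of the tower in $A_t$, and let $N_t$ be the kernel of $U$ on $A_t$.
\end{definition}

\begin{lemma}\label{lem:levels}
The following hold for every $t\in\Z$.
\begin{enumerate}
\item[(a)] If $|t|\geq\tau+1$, then $\beta(t)=\tau+1-|t|$. If $|t|\leq\tau+1$, then $\beta(t)$ is the element of $\{0,1\}$ congruent to $\tau+1-t$ modulo $2$, and $A_t$ vanishes in negative levels.
\item[(b)] The part of $N_t$ in positive levels is spanned by the bottom of the tower if $\beta(t)=1$, and is zero otherwise.
\item[(c)] Both $N_{g-1}\cap\ker v_{g-1}$ and $N_{1-g}\cap\ker h_{1-g}$ are non-zero in level $0$.
\end{enumerate}
In particular, $\beta(-t)=\beta(t)$, $\beta(t)\leq 1$, and $|\beta(t+1)-\beta(t)|=1$.
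\end{lemma}

\begin{proof}
The subcomplex $C\{i<0,\ j<t\}$ lies in levels at most $-1$. Hence $H_*(C)\to A_t$ is injective in levels at least $0$ and surjective in levels at least $1$. The first statement gives $\beta(t)\leq1$. The second says that every element of positive level lies in the tower. This proves (b).

Next consider the short exact sequence of complexes
\[
0\to C\{i\geq0\text{ or }j\geq t\}\to C\{i\geq0\}\oplus C\{j\geq t\}\to C\{i\geq0,\ j\geq t\}\to0.
\]
The last term lies in levels at least $1$, so in negative levels $A_t$ injects into the homology of the middle term. That homology is a sum of two towers, with bottoms at levels $\tau+1\pm t$. Therefore $A_t$ vanishes below level $\min\{0,\tau+1-|t|\}$. The tower of $A_t$ surjects onto each of these two towers, so
\[
\min\{0,\tau+1-|t|\}\leq\beta(t)\leq\min\{1,\tau+1-|t|\}.
\]
Since the tower lies in even gradings, $\beta(t)\equiv\tau+1-t\pmod 2$. This proves (a).

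For $t=g-1$, the kernel of the projection to $C\{i\geq0\}$ is
\[
C\{i<0,\ j\geq g-1\}=C\{i=-1,\ j=g-1\}\cong\HFK(K,g)\neq0.
\]
It lies in level $0$ and is killed by $U$. Its homology injects into $A_{g-1}$ because $v_{g-1}$ is surjective. For $t=1-g$, the same argument applies to the projection to $C\{j\geq 1-g\}$, whose kernel is $C\{i=0,\ j=-g\}\cong\HFK(K,-g)$.
\end{proof}

We now convert levels into heights. Let $\|t\|$ be the distance from $t$ to $r\Z$, and put $c=\frac{r-1}{4}-\tau-1$. In Proposition \ref{prop:cone}, an element of $A_t$ of level $\ell$ receives the grading $t^2/r+\ell+c$, and \eqref{eq:NW} becomes
\begin{equation}\label{eq:d}
d(s)=\frac{s^2}{r}+\beta(s)+c\qquad\text{for }|s|\leq r/2.
\end{equation}
Subtracting $d(t)=d(\|t\|)$, we find that level $\ell$ in $A_t$ has height $\rho(t)+\ell$, where
\[
\rho(t)=\frac{t^2-\|t\|^2}{r}-\beta(\|t\|).
\]
By Lemma \ref{lem:levels}(b), the heights occurring in $N_t$ are at most
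\[
\theta(t)=\rho(t)+\max\{0,\beta(t)\}.
\]
Both $\rho$ and $\theta$ are even functions, and $\theta\leq\rho+1$.

\begin{lemma}\label{lem:monotone}
Let $t\geq0$ be an integer. Then $\theta(t+1)\geq\theta(t)$. If $t\geq\lfloor r/2\rfloor$ or $t\geq\tau+1$, then $\rho(t+1)\geq\rho(t)+1$.
\end{lemma}

\begin{proof}
For $0\leq t\leq r/2$ we have $\rho(t)=-\beta(t)$ and $\theta(t)=\max\{0,t-\tau-1\}$. Together with Lemma \ref{lem:levels}(a), this proves both claims when $t<\lfloor r/2\rfloor$.

Suppose $t\geq\lfloor r/2\rfloor$. It suffices to prove the claim about $\rho$, since $\max\{0,\beta\}$ changes by at most $1$ at each step. Write
\[
R(t)=\frac{t^2-\|t\|^2}{r}=\max_{a\in\Z}\,(2at-a^2r),
\]
where the maximum is attained when $ar$ is a multiple of $r$ nearest to $t$. If $t\geq r/2$ we may take $a\geq1$, so $R(t+1)\geq R(t)+2$, while $\beta(\|t\|)$ changes by at most $1$. Otherwise $t=(r-1)/2$, and then $\|t+1\|=\|t\|$ and $R(t+1)=R(t)+1$.
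\end{proof}

\section{The initial case $\tau<g-2$}\label{sec:initial}

We will test periodicity at the single height $m:=\rho(g-1)$.

\begin{definition}
Let $n(s)$ be the dimension of the height $m$ part of the kernel of $U$ on $\HF^+(Y,[s])$. Let $n_t$ be the dimension of the height $m$ part of $N_t$.
\end{definition}

Lemma \ref{lem:periodicity} gives $n(s+k)=n(s)$. Proposition \ref{prop:cone} and the definition of $\theta$ give
\begin{equation}\label{eq:upper}
n(s)\leq\sum_{|t|<g,\ [t]=[s]}n_t,\qquad\text{and}\qquad n_t=0\ \text{ if }\ \theta(t)<m.
\end{equation}
The elements found in Lemma \ref{lem:levels}(c) have height $m$, and they lie in $\ker D$ because $h_{g-1}$ and $v_{1-g}$ do not appear in $D$. Hence
\begin{equation}\label{eq:lower}
n(g-1)\geq1,\qquad\text{and}\qquad n(g-1)\geq2\ \text{ if }\ [g-1]=[1-g].
\end{equation}

\begin{lemma}\label{lem:top}
We have $\theta(g-2)\geq m$. Consequently $\tau\geq g-2$.
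\end{lemma}

\begin{proof}
Suppose $\theta(g-2)<m$. By Lemma \ref{lem:monotone} and \eqref{eq:upper}, $n$ vanishes outside the classes $[\pm(g-1)]$. By periodicity and \eqref{eq:lower}, it is positive on the $p$ distinct classes $[g-1+ak]$, $0\leq a<p$. So $p=2$ and $g-1+k\equiv1-g\pmod{2k}$. This makes $k$ even, contrary to $\gcd(p,k)=1$.

If $\tau<g-2$, then $\beta(g-2)\leq0$ by Lemma \ref{lem:levels}(a). Lemma \ref{lem:monotone} then gives $\theta(g-2)=\rho(g-2)<m$, which we have just excluded.
\end{proof}

\section{Remaining cases and absolute gradings}\label{sec:remaining}

We now know that $\tau+1\geq g-1\geq\lfloor r/2\rfloor$. By Lemma \ref{lem:levels}(a), $\beta(t)$ alternates between $0$ and $1$ on the whole range $|t|<g$, which includes the range $|t|\leq r/2$.

\subsection{Obstructions from period one}

\begin{lemma}\label{lem:k}
We have $k=1$.
\end{lemma}

\begin{proof}
Suppose $k\geq2$. If $s$ and $s+p+k$ both lie in $[-r/2,r/2]$, then substituting \eqref{eq:d} into \eqref{eq:square} gives
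\[
\beta(s+p)+\beta(s+k)-\beta(s)-\beta(s+p+k)=\frac{2pk}{r}=2,
\]
which forces $\beta(s)=0$. The number of such integers $s$ is $2\lfloor r/2\rfloor+1-p-k$. This equals $(p-1)(k-1)\geq2$ if $r$ is even, and $(p-1)(k-1)-1\geq7$ if $r$ is odd, because $p$ and $k$ are coprime. So $\beta$ vanishes at two consecutive integers, a contradiction.
\end{proof}

Thus all the modules $\HF^+(Y,[s])$ are isomorphic, by isomorphisms that preserve height. In particular, $n$ is constant and positive.

\begin{lemma}\label{lem:small}
We have $r>g$.
\end{lemma}

\begin{proof}
Suppose $r\leq g$.

\smallskip
\noindent\textbf{Case 1: $r\geq4$.} We claim that $\theta(g-3)<m$. Unless $r=g=4$, we have $g-3\geq\lfloor r/2\rfloor$, and Lemma \ref{lem:monotone} gives $\theta(g-3)\leq\rho(g-3)+1<m$. If $r=g=4$, then $\theta(1)=0<2-\beta(1)=m$.

By Lemma \ref{lem:monotone} and \eqref{eq:upper}, $n$ therefore vanishes outside the classes $[\pm(g-1)]$ and $[\pm(g-2)]$. These do not exhaust $\Z/r\Z$. This is clear for $r\geq5$, and for $r=4$ the even one of $g-1$ and $g-2$ is congruent to its negative. This contradicts the positivity of $n$.

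\smallskip
\noindent\textbf{Case 2: $r\in\{2,3\}$.} Here $L=\pm L(r,1)$, so any two $d$-invariants of $L$ differ by less than $1$. Since $Z$ has only one spin$^c$ structure, the same is true of $Y$. By \eqref{eq:d},
\[
d(0)-d(1)=\beta(0)-\beta(1)-\tfrac1r,
\]
so $\beta(0)=1$ and $\beta(1)=0$. Hence $\beta(\|t\|)=1-\|t\|$ for all $t$. Substituting into the definition of $\rho$ gives
\[
\rho(ar+u)=a^2r+(2a+1)u-1\qquad\text{for }a\geq0\text{ and }0\leq u\leq r.
\]
The inequality $\theta(g-2)\geq m$ of Lemma \ref{lem:top} now reads
\[
\beta(g-2)\geq\rho(g-1)-\rho(g-2)=2\left\lfloor\frac{g-2}{r}\right\rfloor+1.
\]
So $g-2<r$ and $\beta(g-2)=1=\beta(0)$, and the latter means that $g$ is even. As $r\leq g$, the pair $(r,g)$ is $(2,2)$ or $(3,4)$.

In both cases $[g-1]=[1-g]$, so $n(g-1)\geq2$ by \eqref{eq:lower}. On the other hand, height $m$ is level $1$ in $A_{g-2}$, so $n_{g-2}\leq1$ by Lemma \ref{lem:levels}(b). The class $[g-2]$ has no other representative with $|t|<g$, except for $t=-1$ when $r=3$, and there $\theta(-1)=0<2=m$. Thus $n(g-2)\leq1$ by \eqref{eq:upper}, which contradicts the constancy of $n$.
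\end{proof}

\begin{lemma}\label{lem:large}
The manifold $Y$ is an L-space.
\end{lemma}

\begin{proof}
Since $r>g$, Proposition \ref{prop:cone} gives $\HF^+(Y,[t])\cong A_t$ for $t=0,1$, with level $\ell$ at height $\ell-\beta(t)$. Write $\{0,1\}=\{t,t'\}$ with $\beta(t)=0$ and $\beta(t')=1$. By Lemma \ref{lem:levels}(a) and (b), all of $N_t$ lies at height $0$, while the height $0$ part of $N_{t'}$ is one-dimensional. As $k=1$, the kernel of $U$ is therefore one-dimensional in every spin$^c$ structure. A non-zero reduced part would add to this kernel, so each $\HF^+(Y,[s])$ is a tower.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:cabling}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Mirroring preserves thinness and hyperbolicity, so Theorem \ref{thm:classical} puts us in the situation of \eqref{eq:setup}. By Lemma \ref{lem:large}, $S^3_r(K)$ is an L-space, and so $K$ is an L-space knot. A positive L-space slope of a knot of genus $g$ is at least $2g-1$ \cite{KMOS07,OS11}. Since $r\leq2g-1$, we conclude that $r=2g-1$.
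\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cabling}]
By \cite{Mos71,Sch90}, it suffices to show that a thin, hyperbolic knot $K$ has no reducing slope. If it has one, then after mirroring we are in the situation of \eqref{eq:setup}, and $Z\neq S^3$ because lens spaces are irreducible. By Lemmas \ref{lem:k} and \ref{lem:small}, $Z$ is an integer homology sphere and $r>g$. Also $K$ is an L-space knot, and hence is fibered \cite{OS05,Ghi08,Ni07}.

This contradicts \cite[Proposition 1.4]{GS86}, which gives $r\leq g$ under these conditions. Here is a proof of that bound. The group $G=\pi_1(Z)$ is perfect, and it is non-trivial by the Poincar\'e Conjecture, so it needs at least two generators. The commutator subgroup of $\pi_1(Y)\cong(\Z/r\Z)*G$ is a free product of $r$ copies of $G$, so it needs at least $2r$ generators by Grushko's theorem. It is also a quotient of the commutator subgroup of the knot group, which is free of rank $2g$. Hence $r\leq g$.
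\end{proof}

\end{document}
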